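\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand\oo{\mathcal O}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\Pic{\mathrm{Pic}}

\title{Bott vanishing and extendability of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which complex projective $K3$ surfaces satisfy Bott vanishing, thus solving a problem of Totaro. The answer depends only on the Picard lattice. The main step is the classification, in arbitrary Picard number, of the polarized $K3$ surfaces of genus at least $11$ and Clifford index at least $3$ which are hyperplane sections of a threefold other than a cone. As an application, a $K3$ surface which has Picard number at most $2$, or contains no smooth rational curve, satisfies Bott vanishing if and only if it has no polarization of degree $2,4,\ldots,18$ or $22$.
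\end{abstract}
\maketitle

\section{Introduction and statement of the results}

A smooth complex projective variety $X$ satisfies \emph{Bott vanishing} if $H^i(X,\Omega^j_X\otimes L)=0$ for all $i>0$, all $j\geq 0$ and all ample line bundles $L$. This holds for projective spaces and toric varieties, but is rare otherwise. On a $K3$ surface $S$, the Kodaira-Akizuki-Nakano Theorem disposes of all these groups except
$$
H^1(S,\Omega^1_S\otimes L)\simeq H^1(S,T_S(-L))^\vee .
$$
This group is of independent interest, since it governs the threefolds having $S$ as a hyperplane section. Riemann-Roch gives
\begin{equation}\label{eq:rr}
\chi(S,\Omega^1_S\otimes L)=L^2-20,
\end{equation}
so it is nonzero when $L^2\leq 18$.

Totaro (\cite{To}) posed the problem of determining exactly which $K3$ surfaces satisfy Bott vanishing, and solved it in Picard number $1$: the degree of the ample generator has to be $20$ or at least $24$. In higher Picard number an important role is played by elliptic curves. We say that an ample class $L$ has a \emph{small pencil} if there is a smooth elliptic curve $E\subset S$ with $L\cdot E\leq 4$. Combining the extension theorem of Ciliberto, Dedieu and Sernesi (\cite{CDS}) with Prokhorov's bound on the degree of Fano threefolds (\cite{Pr}), Totaro proved that $H^1(S,\Omega^1_S\otimes L)=0$ if $L^2\geq 74$ and $L$ has no small pencil. If $L$ has a small pencil and large degree, he showed that the vanishing depends on the Kodaira types of the singular fibres, and so cannot be read off from the Picard lattice. In the range $20\leq L^2\leq 72$, anticanonical sections of Fano threefolds provide examples of non-vanishing (cf. \cite{Be}). The difficulty is that singular Fano threefolds contribute as well, and these are not classified.

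In order to state our answer, we introduce four types of ample classes $L\in\Pic(S)$. The zero divisor counts as effective. A possibly empty set of $(-2)$-curves is called \emph{simple} if its connected components are configurations of type $A_1$ or $A_2$. If $Y$ is a smooth Fano threefold, we regard $\Pic(Y)$ as a lattice with the form $(A,A')\mapsto -K_Y\cdot A\cdot A'$.

\begin{itemize}
\item[(F)] There are a smooth Fano threefold $Y$ and a primitive embedding of lattices $\Pic(Y)\hookrightarrow\Pic(S)$ sending $-K_Y$ to $L$.
\item[(Q)] There is a class $h$ with $h^2=4$ which defines a birational morphism onto a quartic surface. The curves orthogonal to $h$ form a simple set, with sum $R$, the class $h-R$ is effective, and $L=3h-R$.
\item[(C)] There are an elliptic pencil $\vert E\vert$ and a class $h$ with $h\cdot E=3$ which is nonnegative on all fibre components. The fibre components orthogonal to $h$ form a simple set, with sum $R$, the class $h-R$ is effective, and
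$$L=2h+\left(3-\tfrac12h^2\right)E-R.$$
\item[(I)] There is an involution $\iota$ of $S$ with rational quotient and fixed curve $B$, and there are $s\geq 0$ disjoint $\iota$-invariant $(-2)$-curves $\ell_i\not\subset B$ with $L\cdot\ell_i=1$, such that $2B+\ell_1+\cdots+\ell_s-L$ is effective.
\end{itemize}
The lattices in (F) form a finite list, given by the classification of Iskovskikh and Mori-Mukai (\cite{IP}, \cite{MM}). We prove the following:

\begin{thm}\label{thm:bott}
A complex projective $K3$ surface $S$ violates Bott vanishing if and only if it carries an ample class $L$ satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $L^2\leq 18$;
\item[(b)] $L$ has a small pencil;
\item[(c)] $L$ is of type {\rm (F)}, {\rm (Q)}, {\rm (C)} or {\rm (I)}.
\end{itemize}
If such a class exists, it can be chosen with $L^2\leq 72$. Moreover, the validity of Bott vanishing depends only on the isometry class of the lattice $\Pic(S)$.
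\end{thm}

The last assertion contrasts with the behaviour of a single line bundle with a small pencil. We do not compute the cohomology of every such line bundle. We show instead that its existence forces non-vanishing for some polarization of degree at most $40$. For line bundles without small pencils, we obtain a complete classification.

\begin{thm}\label{thm:ext}
Let $L$ be an ample class on a $K3$ surface $S$, with $L^2=2g-2\geq 20$ and without small pencils. The following are equivalent:
\begin{itemize}
\item[(i)] $H^1(S,\Omega^1_S\otimes L)\neq 0$;
\item[(ii)] the surface $S\subset\PP^g$, embedded by $\vert L\vert$, is a hyperplane section of a threefold in $\PP^{g+1}$ which is not a cone;
\item[(iii)] $L$ is of type {\rm (F)}, {\rm (Q)}, {\rm (C)} or {\rm (I)}.
\end{itemize}
\end{thm}

When $S$ has few $(-2)$-curves, the criterion takes the same form as in Picard number $1$.

\begin{cor}\label{cor:few}
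Let $S$ be a projective $K3$ surface and set $\Delta:=\{2,4,\ldots,18\}\cup\{22\}$.
\begin{itemize}
\item[(a)] If no class in $\Pic(S)$ has square in $\Delta$, then $S$ satisfies Bott vanishing.
\item[(b)] Assume that $S$ contains no $(-2)$-curve, or has Picard number at most $2$. Then $S$ satisfies Bott vanishing if and only if no ample class has square in $\Delta$.
\end{itemize}
\end{cor}

Some hypothesis is needed in (b): we exhibit a surface which violates Bott vanishing although all its polarizations have degree at least $50$.

The proof of Theorem \ref{thm:ext} starts, as in \cite{To}, from the threefold $Y$ provided by \cite{CDS}. If $Y$ is terminal, Namikawa's smoothing theorem leads to type (F). Otherwise, the hyperplanes through a non-terminal point give a decomposition $-K=H+D$ on a crepant model of $Y$, with $H$ nef and big and $D$ effective and nonzero. We then run a minimal model program for $K+H$. The ampleness of $L$ rules out every step that would create a non-Gorenstein point, and the possible outcomes are few. The use of hyperplanes through a non-terminal point goes back to Mukai (\cite{Mu}), and minimal model programs directed by an anticanonical system are the main tool of \cite{Pr}. Our list of outcomes is modelled on classical adjunction theory (cf. \cite{BS}). Examples of type (I) appear in \cite{To} and in the work of Ciliberto and Dedieu on double covers (\cite{CD}).

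\vspace{0.3cm}
Sections \ref{sec:k3} and \ref{sec:fano} collect the facts we need about $K3$ surfaces and threefolds. In Section \ref{sec:constr} we prove non-vanishing for each of the four types. The minimal model program is carried out in Section \ref{sec:mmp} and its outcomes are examined in Sections \ref{sec:low} and \ref{sec:surf}; the latter ends with the proof of Theorem \ref{thm:ext}. Section \ref{sec:pencil} treats small pencils and completes the proof of Theorem \ref{thm:bott}. The last section contains the proof of Corollary \ref{cor:few} and the example just mentioned.

\section{Extensions of $K3$ surfaces}\label{sec:k3}

We work over $\mathbb C$ and write line bundles additively. Projective bundles parametrize quotients of rank $1$.

We use the following results of Saint-Donat (\cite{SD}). Let $h$ be a nef class on a $K3$ surface $S$, with $h^2\geq4$, which is not twice a class of square $2$. Then $\vert h\vert$ defines a birational morphism if and only if no elliptic curve has $h$-degree $1$ or $2$. In this case the image is the normal surface obtained by contracting the curves orthogonal to $h$. If moreover $h^2\geq 12$ and no elliptic curve has $h$-degree $3$, the image is an intersection of quadrics.

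\begin{lem}\label{lem:cliff}
If $L$ is ample, $L^2\geq 20$ and $L$ has no small pencil, then $L$ is very ample and the smooth curves in $\vert L\vert$ have Clifford index at least $3$.
\end{lem}
\begin{proof}
Very ampleness follows from the above. Suppose the Clifford index is $c\leq 2$. By the theorem of Green and Lazarsfeld (\cite{GL}), in the form of \cite[Lemma 8.3]{Kn}, there is a smooth curve $M\subset S$ with $0\leq M^2\leq c+2$ and $L\cdot M=M^2+c+2$. If $M^2=0$, we get a small pencil. If $M^2\in\{2,4\}$, the Hodge Index Theorem gives $L^2\leq (M^2+4)^2/M^2\leq 18$.
\end{proof}

A surface $S\subset \PP^g$ is \emph{extendable} if it is a hyperplane section of a threefold in $\PP^{g+1}$ which is not a cone.

\begin{thm}\label{thm:cds}
Let $S\subset\PP^g$ be a $K3$ surface embedded by a complete linear system $\vert L\vert$.
\begin{itemize}
\item[(a)] {\rm (Zak \cite{Za}, L'vovsky \cite{Lv})} If $S$ is extendable, then $H^1(S,T_S(-L))\neq0$.
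\item[(b)] {\rm (Ciliberto-Dedieu-Sernesi \cite{CDS})} Assume that $g\geq 11$ and that the smooth curves in $\vert L\vert$ have Clifford index at least $3$. If $H^1(S,T_S(-L))\neq 0$, then $S$ is a hyperplane section of a normal, arithmetically Gorenstein threefold $Y\subset\PP^{g+1}$ which is not a cone and satisfies $\omega_Y\simeq\oo_Y(-1)$.
\end{itemize}
\end{thm}

Part (a) is usually stated by saying that $S$ is not extendable if $h^0(N_{S/\PP^g}(-1))=g+1$. This equality follows from $H^1(S,T_S(-L))=0$ by the Euler and normal bundle sequences.

All our extensions will come from the next lemma.

\begin{lem}\label{lem:rc}
Let $V$ be a smooth, projective, rationally connected threefold containing a $K3$ surface $S$ with normal bundle $N$. If $L\in\Pic(S)$ is very ample and $N-L$ is effective, then $H^1(S,T_S(-L))\neq 0$.
\end{lem}
\begin{proof}
Pick $\Gamma\in\vert N-L\vert$ and blow up $V$ along the subscheme $\Gamma$. Locally $\Gamma$ has equations $s=\gamma=0$, where $s$ is an equation of $S$. The blow-up is given by $su=\gamma v$ in $V\times\PP^1$, and the strict transform of $S$ by $v=0$. Hence the strict transform is a Cartier divisor, isomorphic to $S$, with normal bundle $N-\Gamma=L$. In particular, the blow-up is smooth along it. After resolving singularities, we may therefore assume $N=L$.

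Since $H^1(V,\oo_V)=0$, the system $\vert S\vert$ cuts out the complete system $\vert L\vert$. It thus defines a morphism $\psi:V\to\PP^{g+1}$, and $S$ is the scheme-theoretic preimage of a hyperplane. As $\psi\vert_S$ is an embedding, $\psi$ is an embedding over a neighbourhood of this hyperplane. So $S$ is a hyperplane section of $Y:=\psi(V)$, and $Y$ is smooth along $S$. If $Y$ were a cone, it would be a cone over $S$, and $V$ would dominate $S$. This is impossible because $V$ is rationally connected. We conclude by Theorem \ref{thm:cds}(a).
\end{proof}

\section{Gorenstein Fano threefolds and extremal contractions}\label{sec:fano}

By a Gorenstein Fano threefold we mean a normal, projective, Gorenstein threefold with ample anticanonical class.

\begin{thm}\label{thm:fano}
Let $Y$ be a Gorenstein Fano threefold.
\begin{itemize}
\item[(a)] {\rm (Ishii \cite{Is})} If the locus of non-rational singularities of $Y$ is finite and nonempty, then $Y$ is the projective cone defined by an ample line bundle on a surface with trivial canonical class.
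\item[(b)] {\rm (Zhang \cite{Zh}, Prokhorov \cite{Pr})} If $Y$ has canonical singularities, then it is rationally connected and $(-K_Y)^3\leq 72$.
\item[(c)] {\rm (Namikawa \cite{Na})} If $Y$ has terminal singularities, then it is the special fibre of a flat family whose general fibre is a smooth Fano threefold.
\item[(d)] {\rm (Beauville \cite{Be})} Assume $Y$ is smooth, and consider the moduli stack of polarized $K3$ surfaces $(S,L)$ with a primitive embedding $\Pic(Y)\hookrightarrow \Pic(S)$ sending $-K_Y$ to $L$. A general point of this stack is an anticanonical section of a smooth Fano threefold, with its anticanonical polarization.
\end{itemize}
\end{thm}

Recall that a $\mathbb Q$-factorial threefold with Gorenstein terminal singularities is factorial and has isolated singularities. Cutkosky (\cite{Cu}) extended Mori's description of extremal rays to these threefolds.

\begin{thm}\label{thm:cut}
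Let $V$ be a projective threefold with factorial terminal singularities, and let $p:V\to V'$ be the contraction of a $K_V$-negative extremal ray. One of the following occurs:
\begin{itemize}
\item[(a)] $p$ is the blow-up of a local complete intersection curve in the smooth locus of $V'$. Its nontrivial fibres are smooth rational curves $\ell$ with $-K_V\cdot\ell=1$.
\item[(b)] $p$ is the blow-up of a smooth point.
\item[(c)] $p$ contracts to a point either a quadric surface or a plane with normal bundle $\oo(-2)$. The lines $\ell$ of this surface satisfy $-K_V\cdot \ell=1$.
\item[(d)] $p$ is a conic bundle over a smooth surface.
\item[(e)] $\dim V'\leq 1$.
\end{itemize}
In cases {\rm (a)} and {\rm (b)}, the threefold $V'$ again has factorial terminal singularities.
\end{thm}

\begin{rem}\label{rem:iso}
In case (a), let $S\in\vert -K_V\vert$ contain no nontrivial fibre of $p$. Then $S$ meets each such fibre in one reduced point. Hence $p$ maps $S$ isomorphically onto a member of $\vert -K_{V'}\vert$.
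\end{rem}

\section{Construction of extensions}\label{sec:constr}

In this section we show that each of the four types gives non-vanishing.

\begin{prop}\label{prop:suff}
Let $L$ be ample, with $L^2\geq 20$ and without small pencils. If $L$ is of type {\rm (F)}, {\rm (Q)}, {\rm (C)} or {\rm (I)}, then $H^1(S,T_S(-L))\neq 0$.
\end{prop}
\begin{proof}
\emph{Type} (F). By Theorem \ref{thm:fano}(d), the pair $(S,L)$ is a limit of anticanonical sections $(S_t,L_t)$ of smooth Fano threefolds. We may take $S_t$ very general, so that $\Pic(S_t)=\Pic(Y)\subset \Pic(S)$. If $L_t$ had a small pencil, $S$ would carry an effective class of square $0$ and $L$-degree at most $4$. Reflections in $(-2)$-curves make such a class nef without increasing its degree, so $L$ would have a small pencil. Hence $L_t$ is very ample by Lemma \ref{lem:cliff}. Lemma \ref{lem:rc} gives $H^1(S_t,T_{S_t}(-L_t))\neq0$, and we conclude by semicontinuity.

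For the other types we embed $S$ in a smooth rational threefold so that $N-L$ is effective, and apply Lemma \ref{lem:rc}.

\emph{Type} (Q). Let $V$ be the blow-up of $\PP^3$ at the singular points of the quartic. A point of type $A_1$ or $A_2$ is resolved by one blow-up. Therefore the strict transform of the quartic is $S$, with $N=4h-2R$, and $N-L=h-R$ is effective.

\emph{Type} (C). Let $f:S\to\PP^1$ be the elliptic fibration. For $n\gg0$, the class $h+nE$ is nef and big, it is orthogonal only to the components of $R$, and it has degree at least $3$ on every elliptic curve. It thus maps $S$ onto the normal surface $S_0$ obtained by contracting $R$. This surface lies in the smooth scroll $V_0=\PP(\E)$, where $\E:=f_*\oo_S(h+nE)$ has rank $3$ and degree $\frac12h^2+3n-1$.

The divisor $K_{V_0}+S_0$ is trivial on the fibres of $V_0\to\PP^1$ and on $S_0$, hence trivial. The formula for the canonical class of a projective bundle shows that $-K_{V_0}$ pulls back on $S$ to
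$$3(h+nE)+(2-\deg\E)E=3h+\left(3-\tfrac12h^2\right)E.$$
Blowing up the singular points of $S_0$, we obtain $N=3h+(3-\frac12h^2)E-2R$. Again $N-L=h-R$.

\emph{Type} (I). Let $q:S\to\Sigma:=S/\iota$ be the quotient map. The surface $\Sigma$ is smooth, $q^*K_\Sigma=-B$ and $q_*\oo_S=\oo_\Sigma\oplus\omega_\Sigma$. The rank-$2$ bundle $\F:=q_*\oo_S(L)$ therefore satisfies $q^*\det\F=L+\iota^*L-B$. Since $q$ is finite, $S$ embeds in $V':=\PP(\F)$. The divisor $K_{V'}+S$ comes from $\Sigma$ and is trivial on $S$, so $S$ is anticanonical. Its normal bundle is
$$
2L-q^*(K_\Sigma+\det\F)=L+2B-\iota^*L.
$$

The curves $e_i:=q(\ell_i)$ are disjoint $(-1)$-curves with $q^*e_i=\ell_i$. Let $\Sigma\to T$ be their contraction. The restriction $\F\vert_{e_i}$ is the direct image of $\oo_{\PP^1}(1)$ under a double cover $\PP^1\to\PP^1$, hence it is trivial. So $\F$ is the pullback of a bundle $\E$ on $T$, and $V'\to V:=\PP(\E)$ is the blow-up of $s$ fibres. The exceptional divisors cut out the curves $\ell_i$ on $S$. These are not contracted, because they have degree $2$ over $e_i$, while the contracted curves have degree $1$. By Remark \ref{rem:iso}, the surface $S$ embeds in $V$, with
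$$N=L+2B-\iota^*L+\ell_1+\cdots+\ell_s.$$
Thus $N-L=\iota^*(2B+\ell_1+\cdots+\ell_s-L)$ is effective.
\end{proof}

\section{Extensions which are not terminal}\label{sec:mmp}

From here to the end of Section \ref{sec:surf}, we assume that $L$ is ample, has no small pencil, and satisfies $L^2\geq 20$ and $H^1(S,T_S(-L))\neq 0$.

By Lemma \ref{lem:cliff} and Theorem \ref{thm:cds}(b), the surface $S$ is a hyperplane section of an anticanonically embedded Gorenstein Fano threefold $Y\subset\PP^{g+1}$ which is not a cone. Since $Y$ is smooth along the ample divisor $S$, its singularities are isolated. They are rational: otherwise $Y$ would be as in Theorem \ref{thm:fano}(a), and its rulings, having anticanonical degree $1$, would be lines through a common point. Hence $Y$ has canonical singularities. In particular, it is rationally connected and
\begin{equation}\label{eq:72}
L^2\leq 72 .
\end{equation}

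\begin{lem}\label{lem:terminal}
If $Y$ is terminal, then $L$ is of type {\rm (F)}.
\end{lem}
\begin{proof}
Let $\{Y_t\}$ be a smoothing of $Y$ over a disc. Since $H^1(Y,-K_Y)=0$, the surface $S$ deforms to smooth surfaces $S_t\in\vert-K_{Y_t}\vert$. By the Lefschetz Hyperplane Theorem, $\Pic(Y_t)=H^2(Y_t,\Z)$ is a primitive sublattice of $H^2(S_t,\Z)\simeq H^2(S,\Z)$ for $t\neq 0$. Its classes remain of type $(1,1)$ as $t$ tends to $0$ along a ray, so they belong to $\Pic(S)$.
\end{proof}

Now assume that $Y$ is not terminal. By a \emph{model} we mean a rationally connected projective threefold $V$ with factorial terminal singularities, containing $S$ as an anticanonical divisor, together with a decomposition
$$
-K_V\sim H+D
$$
such that $H$ is nef and big, $H\vert_S=L$, and $D$ is a nonzero effective divisor not containing $S$.

\begin{lem}\label{lem:model}
A model exists.
\end{lem}
\begin{proof}
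Let $\mu:V\to Y$ be a projective crepant birational morphism with $V$ terminal and $\mathbb Q$-factorial (cf. \cite[Section 6.3]{KM}). It is an isomorphism over the smooth locus of $Y$, so $S\in\vert-K_V\vert$. Since $Y$ is not terminal, $\mu$ contracts a divisor to some point $P$.

Pull back the system of hyperplanes through $P$, and let $D$ and $H$ be its fixed and moving parts. The divisor $D$ is nonzero and lies over $P$; in particular, $H\vert_S=L$. Since $Y$ is not a cone, the projection from $P$ is generically finite, so $H$ is big.

Any curve with negative $H$-degree lies in the base locus of the moving part, which has codimension at least $2$ and is contained in $\mu^{-1}(P)$. Therefore, for small $\epsilon>0$, the minimal model program for $K_V+\epsilon H$ over $Y$ consists of finitely many flops over $P$ (cf. \cite[Chapter 6]{KM}). These preserve all the properties above. At the end $H$ is nonnegative on the curves over $P$, hence nef.
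\end{proof}

We fix a model $(V,H,D)$ of minimal Picard number.

\begin{lem}\label{lem:positive}
The divisor $H$ is positive on every $K_V$-negative extremal ray.
\end{lem}
\begin{proof}
Suppose that $H$ vanishes on such a ray, with contraction $p:V\to V'$. Then $H=p^*H'$ for a Cartier divisor $H'$, and $p$ is birational because $H$ is big. As $H\vert_S$ is ample, $p$ contracts no curve of $S$. A surface contracted to a point would meet the $p$-ample divisor $S$ in a curve. So we are in case (a) of Theorem \ref{thm:cut}, and $S$ embeds in $V'$ as an anticanonical divisor by Remark \ref{rem:iso}.

A contracted curve $\ell$ satisfies $D\cdot\ell=1$. Hence $D$ is not supported on the exceptional divisor, and $p_*D\neq0$. Thus $(V',H',p_*D)$ is a model of smaller Picard number, a contradiction.
\end{proof}

\begin{prop}\label{prop:mmp}
There are a projective threefold $V_0$ with factorial terminal singularities, a nef divisor $H_0$ on it, and a morphism $\varphi:V\to V_0$ such that:
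\begin{itemize}
\item[(a)] $\varphi$ is the blow-up of $j\geq 0$ distinct smooth points, with exceptional planes $W_1,\ldots,W_j$, and $H=\varphi^*H_0-\sum W_i$.
\item[(b)] Each $R_i:=W_i\vert_S$ is a smooth conic or a pair of distinct lines in $W_i$, with $R_i^2=-2$ and $L\cdot R_i=2$.
\item[(c)] There is a contraction $p:V_0\to T$ of a $K_{V_0}$-negative extremal ray, with $\dim T\leq 2$, and $K_{V_0}+tH_0$ vanishes on this ray for some $t>1$.
\end{itemize}
\end{prop}
\begin{proof}
Every $K_V$-negative extremal ray is spanned by a curve $\ell$ with $-K_V\cdot\ell\leq 6$, and $H\cdot\ell$ is a positive integer. Hence the ratio $(-K_V\cdot\ell)/(H\cdot\ell)$ takes only finitely many values greater than $1$. It takes at least one, by the Cone Theorem, because $H$ is nef and $K_V+H\sim-D$ is not. Let $t>1$ be its maximum. Then $K_V+tH$ is nef. Let $p:V\to V'$ contract a ray on which the maximum is attained.

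If $p$ is not birational, we stop. Otherwise, since $t>1$, no contracted curve has anticanonical degree $1$. By Theorem \ref{thm:cut}, $p$ is the blow-up of a smooth point. Moreover, $H$ has degree $1$ on the lines of the exceptional plane $W$, and $t=2$. Setting $H':=p_*H$, we have
$$
p^*H'=H+W,\qquad p^*(K_{V'}+2H')=K_V+2H.
$$
So $H'$ and $K_{V'}+2H'$ are both nef, and $H'$ is positive on all $K_{V'}$-negative rays. The divisor $p_*D\sim-K_{V'}-H'$ is nonzero, because $D$ has degree $1$ on the lines of $W$. We can thus repeat the argument on $V'$. After finitely many steps we reach $V_0$ and a contraction as in (c).

Let $W_1,\ldots,W_j$ be the total transforms on $V$ of the exceptional planes. Then $H=\varphi^*H_0-\sum W_i$ and $S\sim-\varphi^*K_{V_0}-2\sum W_i$. It follows that
$$R_i^2=-2,\qquad R_i\cdot R_k=0\ \ (i\neq k),\qquad L\cdot R_i=2.$$
If one centre were infinitely near to another, some difference $R_i-R_k$ would be effective of $L$-degree $0$. It would then be zero, although its square is $-4$. This proves (a). Finally, $R_i$ is a conic in the plane $W_i$, and it is not a double line because $R_i^2=-2$.
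\end{proof}

We set $R:=\sum R_i$ and $D_0:=-K_{V_0}-H_0$. The components of $R$ form a simple set, and they are exactly the curves of $S$ contracted by $\varphi$. Furthermore,
\begin{equation}\label{eq:gamma}
L=\varphi^*H_0\vert_S-R,\qquad\textrm{and}\qquad \Gamma:=D\vert_S\sim\varphi^*D_0\vert_S-R\ \textrm{ is effective}.
\end{equation}

\section{Cases with a contraction to a point or to a curve}\label{sec:low}

We keep the notation of Proposition \ref{prop:mmp}.

\begin{prop}\label{prop:point}
If $T$ is a point, then $L$ is of type {\rm (Q)} or {\rm (F)}.
\end{prop}
\begin{proof}
Here $V_0$ is a Fano threefold of Picard number $1$. Let $A$ be the ample generator of $\Pic(V_0)$ and write $-K_{V_0}=iA$ and $H_0=aA$, so that $0<a<i$. Set $h:=\varphi^*A\vert_S$. By (\ref{eq:gamma}),
$$
20\leq L^2=a^2iA^3-2j.
$$
If $i=2$, Theorem \ref{thm:fano}(b) gives $A^3\leq 9$ and $L^2\leq 18$, which is excluded. So $i\geq 3$, and $V_0$ is either $\PP^3$ or a quadric (cf. \cite[Theorem 3.1.14]{IP}).

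If $V_0=\PP^3$, the inequality forces $a=3$. Then $L=3h-R$ and $\Gamma\sim h-R$, so $L$ is of type (Q).

If $V_0$ is a quadric, then $h^2=6$, $a=2$ and $j\leq 2$. We check that $L$ is of type (F). For $j=0$, the pair $(\Z h,2h)$ is that of a cubic threefold. For $j=1$ we have $L^2=22$, and $(\Z L,L)$ is the pair of a prime Fano threefold of genus $12$. Both sublattices are primitive, since $6$ and $22$ are squarefree.

For $j=2$, the classes $h_k:=h-R_k$ satisfy
$$h_1^2=h_2^2=4,\qquad h_1\cdot h_2=6,\qquad L=h_1+h_2.$$
These are the invariants of the intersection of three general divisors of bidegree $(1,1)$ in $\PP^3\times\PP^3$. The lattice $\Z h_1\oplus\Z h_2$ has discriminant $-20$, so a proper overlattice would contain one of $h_1/2$, $h_2/2$, $L/2$. All three have odd square, hence the embedding is primitive.
\end{proof}

\begin{prop}\label{prop:curve}
If $T$ is a curve, then $L$ is of type {\rm (C)}.
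\end{prop}
\begin{proof}
We have $T\simeq\PP^1$. A general fibre $G$ of $p$ is a smooth del Pezzo surface with $-K_G\equiv tH_0\vert_G$. As $t>1$, it contains no $(-1)$-curve, and $(G,H_0\vert_G)$ is one of
$$(\PP^2,\oo(1)),\qquad(\PP^1\times\PP^1,\oo(1,1)),\qquad(\PP^2,\oo(2)).$$
The fibres cut out an elliptic pencil $\vert E\vert$ on $S$, with $L\cdot E$ equal to $3$, $4$, $6$ respectively. Since $L$ has no small pencil, the last case occurs, and $D_0\vert_G=\oo_{\PP^2}(1)$.

The divisor $D_0$ is $p$-ample, and every fibre $G'$ is Cohen-Macaulay with $D_0^2\cdot G'=1$, hence integral. Since $h^0(G',D_0)\geq 3$ by semicontinuity, $G'$ is a plane (cf. \cite{KO}). Thus $V_0$ is a $\PP^2$-bundle with tautological class $D_0$, and
$$-K_{V_0}=3D_0+(2-d)G,\qquad d:=D_0^3.$$
The class $h:=\varphi^*D_0\vert_S$ satisfies $h\cdot E=3$ and $h^2=-K_{V_0}\cdot D_0^2=2d+2$. It is nonnegative on the fibre components of $\vert E\vert$, and vanishes exactly on those contained in $R$. By (\ref{eq:gamma}), the class $h-R$ is effective and
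$$L=2h+(2-d)E-R=2h+\left(3-\tfrac12h^2\right)E-R.$$
This is type (C).
\end{proof}

\section{Remaining case}\label{sec:surf}

\begin{prop}\label{prop:surface}
If $T$ is a surface, then $L$ is of type {\rm (I)}.
\end{prop}
\begin{proof}
The map $p$ is a conic bundle over a smooth rational surface. Since $t>1$, the $p$-ample divisor $H_0$ has degree $1$ on the fibres. Therefore $V_0=\PP(\E)$ for a rank-$2$ bundle $\E$, with tautological class $H_0$, and
$$-K_{V_0}=2H_0-p^*M,\qquad M:=K_T+\det\E.$$
The induced map $\pi:S\to T$ has degree $2$. Its covering involution $\iota$ is biregular, because $S$ is a minimal surface of Kodaira dimension $0$. From (\ref{eq:gamma}) we get
\begin{equation}\label{eq:gm}
\Gamma\sim L-\pi^*M.
\end{equation}

We first describe the positive-dimensional fibres of $\pi$. The surface $S_0:=\varphi(S)$ has multiplicity $2$ at the centres of $\varphi$. So a fibre of $p$ which is not contained in $S_0$ and passes through a centre meets $S_0$ nowhere else. A fibre contained in $S_0$ passes through no centre, since otherwise its strict transform would be a curve on $S$ of nonpositive $L$-degree. Let $\ell_1,\ldots,\ell_s$ be the fibres contained in $S_0$. They are disjoint $(-2)$-curves on $S$ with $L\cdot\ell_i=1$, and the positive-dimensional fibres of $\pi$ are $\ell_1,\ldots,\ell_s,R_1,\ldots,R_j$.

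The Stein factorization of $\pi$ is thus a double cover of $T$ whose singular points are of type $A_1$ or $A_2$. They lie over nodes or cusps of the branch curve, and each is resolved by blowing up $T$ once (cf. \cite[III.7]{BHPV}). Hence $\pi=\beta\circ q$, where $q:S\to\Sigma:=S/\iota$ is the quotient map and $\beta:\Sigma\to T$ is the blow-up of $s+j$ distinct points. The exceptional curves $e_i$, $e_k'$ satisfy $q^*e_i=\ell_i$ and $q^*e'_k=R_k$. In particular, the curves $\ell_i$ are $\iota$-invariant and not contained in the fixed curve $B$.

We now compute the divisor class $q_*L$. Its pushforward to $T$ is
$$
p_*\big(H_0\cdot(2H_0-p^*M)\big)=2\det\E-M=M-2K_T,
$$
while $q_*L\cdot e_i=1$ and $q_*L\cdot e'_k=2$. It follows that
$$
q_*L=\beta^*(M-2K_T)-\sum e_i-2\sum e'_k=\beta^*M-2K_\Sigma+\sum e_i .
$$
Pulling back to $S$, we find $L+\iota^*L=\pi^*M+2B+\sum\ell_i$. Together with (\ref{eq:gm}), this gives
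$$
2B+\ell_1+\cdots+\ell_s-L=\iota^*L-\pi^*M\sim\iota^*\Gamma,
$$
which is effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Conditions (i) and (ii) are equivalent by Lemma \ref{lem:cliff} and Theorem \ref{thm:cds}. Proposition \ref{prop:suff} shows that (iii) implies (i). If (i) holds, then (iii) follows from Lemma \ref{lem:terminal} when $Y$ is terminal, and from Propositions \ref{prop:point}, \ref{prop:curve} and \ref{prop:surface} when it is not.
\end{proof}

\section{Elliptic pencils of small degree}\label{sec:pencil}

We now assume that some ample class on $S$ has a small pencil. Among all pairs $(L,E)$, with $L$ ample and $E$ a smooth elliptic curve, we choose one for which $r:=L\cdot E\leq4$ is minimal and, subject to this, $L^2$ is minimal. Let $f:S\to\PP^1$ be the fibration defined by $\vert E\vert$.

For a class $\delta$ with $\delta^2=-2$, set $a:=L\cdot\delta$ and $m:=E\cdot\delta$. By the Hodge Index Theorem, the Gram determinant of $L,E,\delta$ is nonnegative, that is,
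\begin{equation}\label{eq:hodge}
m^2L^2\leq 2r^2+2ram.
\end{equation}

\begin{lem}\label{lem:section}
If $L^2\geq 20$, then $f$ has a section $\sigma$ with $L\cdot\sigma=1$, and $L^2\leq 2r(r+1)$.
\end{lem}
\begin{proof}
The class $L-E$ lies in the positive cone and, by minimality, is not ample. So some $(-2)$-curve $\sigma$ satisfies $1\leq a\leq m$. If $m\geq 2$, then (\ref{eq:hodge}) gives $L^2\leq 16$. Hence $a=m=1$, and (\ref{eq:hodge}) is the required bound.
\end{proof}

\begin{prop}\label{prop:pencil}
One has $L^2\leq 40$ and $H^1(S,\Omega^1_S\otimes L)\neq0$.
\end{prop}
\begin{proof}
By (\ref{eq:rr}) and Lemma \ref{lem:section}, we may assume $20\leq L^2\leq 2r(r+1)\leq 40$. As in \cite{To}, we first use the inclusion $\oo_S(-2E)=f^*\Omega^1_{\PP^1}\subset\Omega^1_S$. It gives
$$h^0(\Omega^1_S\otimes L)\geq h^0(L-2E)\geq\tfrac12L^2-2r+2,$$
whence $h^1(\Omega^1_S\otimes L)\geq 22-2r-\frac12L^2$ by (\ref{eq:rr}). This is positive unless $r=4$ and $L^2\geq 28$. We assume from now on that $r=4$, $L^2=2g-2\geq 28$ and $H^1(S,T_S(-L))=0$, and derive a contradiction.

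\emph{The scroll containing $S$.} Write $\E:=f_*\oo_S(L)=\bigoplus_{k=1}^4\oo_{\PP^1}(e_k)$, with $e_1\geq\cdots\geq e_4$ and $\sum e_k=g-3$. By the minimality of $r$, the class $L$ is very ample and $S\subset\PP^g$ is an intersection of quadrics. Restriction to $\sigma$ gives a surjection $\E\to\oo_{\PP^1}(1)$, so $e_4\leq 1$.

The class $L-2E$ is effective with positive square. By a theorem of Knutsen and Lopez (\cite{KL}), its first cohomology group vanishes unless there is an effective $\delta$ with $\delta^2=-2$ and $(L-2E)\cdot\delta\leq-2$. Such a class would have $1\leq a\leq 2m-2$, and (\ref{eq:hodge}) would give $L^2\leq 16$. Hence $H^1(\E(-2))=0$ and $e_4=1$. Since $g\geq 15$, we also have $e_1\geq 4$.

Thus $S$ lies in the smooth scroll $P:=\PP(\E)\subset\PP^g$. Each fibre of $f$ is a quartic curve in $\PP^3$ cut out by quadrics, hence a complete intersection of two of them. As for tetragonal curves (cf. \cite{Sc}), these quadrics form a subbundle $\oo(b_1)\oplus\oo(b_2)\subset \mathrm{Sym}^2\E$. So $S$ is defined in $P$ by two equations $Q_1=Q_2=0$, its normal bundle is $N=\bigoplus\oo_S(2L-b_iE)$, and $b_1+b_2=g-5$ by adjunction. In the fibre coordinates $x_1,\ldots,x_4$, the coefficient of $x_kx_l$ in $Q_i$ is a binary form of degree $e_k+e_l-b_i$.

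\emph{Consequences of the vanishing.} Consider the exact sequences
$$
0\to\oo_S(-L)\to f^*\E^\vee\to T_{P/\PP^1}\vert_S(-L)\to0,
$$
$$
0\to T_{P/\PP^1}\vert_S(-L)\to T_P\vert_S(-L)\to\oo_S(2E-L)\to0.
$$
They show that $H^0(T_P\vert_S(-L))=0$ and that $H^1(\PP^1,\E^\vee)$ injects into $H^1(T_P\vert_S(-L))$. Since $H^1(T_S(-L))=0$, the normal bundle sequence has two consequences. First, $H^0(N(-L))=0$, that is,
\begin{equation}\label{eq:b}
b_1,b_2\geq e_1+1.
\end{equation}
Second, the map $H^1(\E^\vee)\to\bigoplus H^1(\E(-b_i))$ induced by the symmetric matrices of $Q_1$ and $Q_2$ is injective. By Serre duality, the map
\begin{equation}\label{eq:jac}
\bigoplus_{i=1}^2H^0(\E^\vee(b_i-2))\to H^0(\E(-2)),\qquad(\theta_{ik})\mapsto\sum_{i,k}\theta_{ik}\frac{\partial Q_i}{\partial x_k},
\end{equation}
is surjective. Here $\theta_{ik}$ is a binary form of degree $b_i-2-e_k$.

\emph{The equations of $S$.} By (\ref{eq:b}), the monomial $x_4^2$ occurs in neither equation, so $S$ contains the section $\sigma_0:=\{x_1=x_2=x_3=0\}$. The monomial $x_kx_4$ can occur in $Q_i$ only if $e_k=e_1=b_i-1$, and then its coefficient is constant. Since $S$ is smooth along $\sigma_0$, we must have $b_1=b_2=e_1+1$ and $e_2=e_1$. It follows that $g=2e_1+7$ and $e_3=3<e_1$. After a linear change of $x_1,x_2$, we can write
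$$
Q_i=x_ix_4+a_ix_3^2+Q_i',
$$
where $Q_i'$ belongs to the ideal $(x_1,x_2)$ and does not involve $x_4$.

In (\ref{eq:jac}) we have $\theta_{i1}=\theta_{i2}=0$ for degree reasons. The coefficient of $x_3$ in the image is therefore $2(\theta_{13}a_1+\theta_{23}a_2)$. By surjectivity, every form of degree $e_3-2=1$ arises in this way. Hence $a_1$ and $a_2$ have no common zero on $\PP^1$.

A line contained in a fibre of $f$ and meeting $\sigma_0$ would be the tangent line $x_1=x_2=0$ to that fibre, and would give a common zero of $a_1$ and $a_2$. So no such line exists, and $L-\sigma_0$ is positive on all fibre components. For $n\gg 0$, the class $L-\sigma_0+nE$ is then ample, of degree $3$ on $E$. This contradicts the minimality of $r$.
\end{proof}

It remains to see that our conditions are determined by the Picard lattice.

\begin{lem}\label{lem:lattice}
Let $S,S'$ be projective $K3$ surfaces and let $\psi:\Pic(S)\to\Pic(S')$ be an isometry identifying the ample cones. If an ample class $L$ has a small pencil, or is of one of the four types, then the same holds for $\psi(L)$.
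\end{lem}
\begin{proof}
The isometry $\psi$ preserves effective classes, nef classes, classes of $(-2)$-curves and classes of elliptic curves. In view of the results of Saint-Donat recalled in Section \ref{sec:k3}, only type (I) requires an argument.

The involution $\iota$ acts as $-1$ on the transcendental lattice, hence on the discriminant group of $\Pic(S)$. So $\psi\iota^*\psi^{-1}$ extends, by $-1$ on the transcendental lattice of $S'$, to a Hodge isometry preserving the ample cone. By the Torelli Theorem, it is induced by a non-symplectic involution $\iota'$. We have to show that $\psi(B)$ is the class of the fixed curve of $\iota'$. The remaining conditions then follow, since an invariant $(-2)$-curve $\ell$ is not contained in $B$ precisely when $B\cdot\ell=2$.

Let $M\subset\Pic(S)$ be the invariant lattice of $\iota$. Its orthogonal complement $M^\perp\subset H^2(S,\Z)$ is even and $2$-elementary, and is either indefinite or isometric to $\langle2\rangle\oplus\langle 2\rangle$. It is determined by its signature and discriminant form, and every automorphism of this form lifts to $M^\perp$. In the indefinite case this is due to Nikulin (\cite[Theorems 3.6.2 and 3.6.3]{Ni}); in the other case it is immediate. Hence $\psi\vert_M$ extends to an isometry $H^2(S,\Z)\to H^2(S',\Z)$, which we use as a marking of $S'$.

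Fix an ample class $A\in M$. The marked $K3$ surfaces on which $M$ is algebraic and $A$ is ample are parametrized by the complement of a locally finite union of hyperplanes in the period domain of $M^\perp$. Each carries an involution with invariant lattice $M$, and the class in $M$ of its fixed curve is locally constant. The parameter space has two components. They are exchanged by passing to the complex conjugate surface with the opposite marking, and this does not change the class of the fixed curve. So the class is the same for $S$ and $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bott}]
If $L$ satisfies (a) or (b), Bott vanishing fails by (\ref{eq:rr}) or by Proposition \ref{prop:pencil}. If $L$ satisfies (c) but neither (a) nor (b), it fails by Theorem \ref{thm:ext}.

Conversely, let $L$ be ample with $H^1(S,\Omega^1_S\otimes L)\neq 0$. If $L$ has a small pencil, Proposition \ref{prop:pencil} provides a class satisfying (b) of degree at most $40$. Otherwise, either (a) holds, or (c) holds by Theorem \ref{thm:ext}, and then $L^2\leq 72$ by (\ref{eq:72}).

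Finally, any isometry of Picard lattices can be modified, by a sign and by reflections in $(-2)$-classes, so as to identify the ample cones. The last assertion thus follows from Lemma \ref{lem:lattice}.
\end{proof}

\section{Surfaces with few $(-2)$-curves}

We use three facts from the classification of smooth Fano threefolds $Y$ (\cite{IP}, \cite{MM}).
\begin{itemize}
\item If $Y$ has Picard number $1$, the generator of the lattice $\Pic(Y)$ has square in $\Delta$.
\item Every $Y$ is obtained, by successive blow-ups of smooth curves, from a Fano threefold which either has Picard number $1$ or is a conic bundle over $\PP^2$ or $\PP^1\times\PP^1$.
\item If $(-K_Y)^3\geq 20$, then $-K_Y$ is very ample.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:few}]
(a) We show that each condition of Theorem \ref{thm:bott} produces a class with square in $\Delta$. This is clear if $L^2\leq 18$ and for type (Q). If a class $h$ has degree $r\in\{1,2,3,4\}$ on an elliptic curve $E$, then $0<(h+nE)^2\leq 2r$ for some $n\in\Z$. This covers small pencils and type (C). For type (I), the rational surface $S/\iota$ carries a class of square $1$ or $2$, which we pull back. For type (F), pullback along the blow-up of a curve is an isometric embedding of lattices, and a conic bundle as above carries a class of square $2$ or $4$.

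(b) An ample class of square $22$ is of type (F). So an ample class with square in $\Delta$ always makes Bott vanishing fail. Conversely, assume that Bott vanishing fails. If $S$ has no $(-2)$-curves, every class of positive square is ample up to sign, and we conclude by (a).

Let $S$ have Picard number at most $2$. Suppose first that some ample class has a small pencil. By Lemma \ref{lem:section}, there is either an ample class of square at most $18$, or an elliptic pencil $\vert E\vert$ with a section $\sigma$. In the latter case $\Pic(S)=\Z E\oplus\Z\sigma$, and $\sigma+3E$ is ample of square $4$.

We may thus assume that no ample class has a small pencil, and that some $L$ with $L^2\geq 20$ is of one of the four types. Type (C) is excluded: the fibres of $\vert E\vert$ are irreducible, so $h+nE$ would be ample of degree $3$ on $E$. For type (I), the quotient $S/\iota$ is not a Hirzebruch surface, because an ample class of degree $1$ on the ruling would pull back to a class with a small pencil. So it is $\PP^2$, and $S$ has a polarization of degree $2$. For type (Q), either $R=0$ and $h$ is ample, or $R$ is a single curve. In the latter case $h$ and $h-R$ are nef and not proportional, so $2h-R$ is ample of square $14$.

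For type (F), we are done if $Y$ has Picard number $1$. Otherwise $\Pic(S)=\Pic(Y)$ has rank $2$, and there is a morphism $Y\to Z$ which is either a conic bundle over $\PP^2$ or the blow-up of a curve in a Fano threefold of Picard number $1$. The pullback $A$ of the ample generator of $\Pic(Z)$ has square in $\Delta$. In the anticanonical embedding, the contracted curves are lines moving in at most one parameter and conics moving in at most two. A general $S'\in\vert-K_Y\vert$ contains none of them, so $A\vert_{S'}$ is ample. Therefore $A$ and $-K_Y$ lie in the same open Weyl chamber of the lattice $\Pic(Y)$, and $A$ is ample on $S$ as well.
\end{proof}

We end with the example announced in the introduction. Let $S$ be an elliptic $K3$ surface with a section $\sigma$ and a fibre $\Theta_0+\cdots+\Theta_4\in\vert E\vert$ of type $I_5$, numbered cyclically with $\sigma\cdot\Theta_0=1$. Assume that these six curves generate $\Pic(S)\simeq U\oplus A_4(-1)$.

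A class which is nonnegative on the six curves has the form $M=n\sigma+cE-v$, where $c\geq 2n\geq 0$ and $v$ is a dominant vector of $A_4$ whose product with the highest root is at most $n$. The fundamental weights of $A_4$ have norm at most $6/5$, so $M^2\geq 2n^2-\frac65n^2\geq0$. It follows that $S$ has no other $(-2)$-curves. The class
$$
L:=5\sigma+11E-(2\Theta_1+3\Theta_2+3\Theta_3+2\Theta_4)
$$
has degree $1$ on each of the six curves, and $L^2=50$. Every ample class is the sum of $L$ and a nef class, hence has square at least $50$.

The fibrewise inversion fixes $\sigma$ pointwise, acts nontrivially on $\Theta_0$, and exchanges $\Theta_i$ with $\Theta_{5-i}$. Its fixed curve $B$ has degrees $-2,2,0,1,1,0$ on $\sigma,\Theta_0,\ldots,\Theta_4$, so
$$
B=4\sigma+6E-(\Theta_1+2\Theta_2+2\Theta_3+\Theta_4).
$$
Therefore $2B-L=3\sigma+\Theta_0+\Theta_1+\Theta_4$ is effective. The class $L$ is of type (I), and $S$ violates Bott vanishing.

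\end{document}
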